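\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}

\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\Bim}{Bim}
\DeclareMathOperator{\Bir}{Bir}\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Out}{Out}\DeclareMathOperator{\td}{td}
\newcommand{\BC}{\mathbb C}\newcommand{\BP}{\mathbb P}
\newcommand{\BQ}{\mathbb Q}\newcommand{\BZ}{\mathbb Z}
\newcommand{\OO}{\mathcal O}\newcommand{\GG}{\mathcal G}
\newcommand{\NN}{\mathcal N}\newcommand{\TT}{\mathcal T}

\begin{document}

\title[Bimeromorphic automorphisms of non-K\"ahler fibrations]{Bimeromorphic automorphism groups of torus fibrations and of manifolds of algebraic codimension two}
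\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a compact complex manifold, not necessarily K\"ahler. Suppose that $X$ is fibered in complex tori over a projective variety, or that its algebraic dimension is at least $\dim X-2$. We prove that every finite subgroup of $\Bim(X)$ has a nilpotent subgroup of bounded index. Apart from two types of two-dimensional fibers, for which we lose one step, the class is at most two, and $\Bim(X)$ is Jordan unless $X$ has a nonconstant map to an abelian variety.
\end{abstract}

\subjclass[2020]{32M05, 14E07, 32J18, 14D05.}
\keywords{Bimeromorphic automorphisms, Jordan property, algebraic reduction, complex tori, non-K\"ahler manifolds}
\maketitle

\section{Introduction}

Throughout, $X$ is a compact connected complex manifold. Its groups of biholomorphic and of bimeromorphic transformations are $\Aut(X)$ and $\Bim(X)$, and $a(X)$ is its algebraic dimension. For a projective variety we write $\Bir$ in place of $\Bim$. The study of finite subgroups of these groups is organized around the following notions; the first two are due to V.L. Popov \cite{Pop}.

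\begin{Definition} A group is called
\begin{itemize}
\item \emph{bounded} if its finite subgroups have bounded order;
\item \emph{Jordan} if its finite subgroups have abelian subgroups of bounded index;
\item \emph{$c$-step Jordan} if its finite subgroups have nilpotent subgroups of class at most $c$ and of bounded index.
\end{itemize}
\end{Definition}

\begin{Example}\label{exproj}
Let $X$ be projective.
\begin{enumerate}
\item $\Bir(X)$ is Jordan if $X$ has no nonconstant map to an abelian variety (Yu. Prokhorov and C. Shramov \cite{PS14}, with C. Birkar \cite{Bi}).
\item $\Bir(E\times\BP^1)$ is not Jordan for an elliptic curve $E$ (Yu.G. Zarhin \cite{Za14}).
\item $\Bir(X)$ is always two-step Jordan (A. Guld \cite{Gu}).
\end{enumerate}
\end{Example}

\begin{Example}\label{exan}
Among non-projective manifolds, $\Bim(X)$ is Jordan for
\begin{enumerate}
\item surfaces \cite{PS21};
\item manifolds of Kodaira dimension at least $\dim X-2$ (K. Loginov \cite{Lo});
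\item $\BP^1$-bundles over tori of algebraic dimension $0$ (T. Bandman and Yu.G. Zarhin \cite{BZ}).
\end{enumerate}
It fails to be Jordan for certain $\BP^1$-bundles over tori of positive algebraic dimension \cite{Za19}. The survey \cite{LMZ} describes further results.
\end{Example}

These examples suggest that statements (1) and (3) of Example \ref{exproj} hold for every compact complex manifold. Our goal is to prove them, with no K\"ahler hypothesis, for two large classes of manifolds of arbitrary dimension.

After a modification of $X$, its algebraic reduction is a holomorphic map $p:X\to B$ with connected fibers onto a projective manifold. Let $F$ be a very general fiber.

\begin{Theorem}\label{main}
Assume one of the following:
\begin{enumerate}
\item[(i)] $X$ has a meromorphic fibration over a projective variety whose general fiber is bimeromorphic to a complex torus, of any dimension;
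\item[(ii)] $a(X)\ge\dim X-2$, and $F$ is not bimeromorphic to a Kodaira surface or to an Inoue surface with $b_2=0$.
\end{enumerate}
Then:
\begin{itemize}
\item $\Bim(X)$ is two-step Jordan;
\item $\Bim(X)$ is Jordan if $X$ has no nonconstant holomorphic map to an abelian variety, for example if $b_1(X)\le1$.
\end{itemize}
For the fibers excluded in {\rm(ii)}, these statements hold with ``three-step Jordan'' and ``two-step Jordan'', respectively. In all cases the finite subgroups of $\Bim(X)$ are generated by a bounded number of elements.
\end{Theorem}

\begin{Corollary}
If $a(X)\ge\dim X-2$, then every finite subgroup of $\Bim(X)$ has a nilpotent subgroup of bounded index.
\end{Corollary}

The main step requires no assumption on $X$.

\begin{Theorem}\label{general}
Let $X$ be any compact connected complex manifold. Every finite $G\subset\Bim(X)$ has a normal subgroup $K$ such that
\begin{itemize}
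\item $K$ acts trivially on $B$ and on the Albanese torus of a general fiber of $p$;
\item $G/K$ has a nilpotent subgroup of class at most two whose index is bounded in terms of $X$.
\end{itemize}
That subgroup can be chosen abelian if $X$ has no nonconstant holomorphic map to an abelian variety.
\end{Theorem}

The general problem is not solved here. In particular, we do not decide whether $\Aut(X)$ is Jordan for every $X$, nor whether the extra step for Kodaira and Inoue fibers is really needed.

The difficulty is that large groups may act on the base and on the fibers at once, and Example \ref{exproj}(2) shows that extensions do not preserve the Jordan property. A non-K\"ahler family of tori has no polarization, and its monodromy need not be semisimple. We apply the known projective results to all the finite covers of $B$ defined by the monodromy. This reduces the problem to virtually solvable monodromy. On a sufficiently deep cover, a Lefschetz formula then produces fixed divisors, and the compactness of $X$ along these divisors forces the required commutation relations.

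Section \ref{prel} fixes notation and recalls the projective results. Section \ref{div} contains two lemmas on divisors. Theorem \ref{general} and case (i) of Theorem \ref{main} are proved in Section \ref{fib}, and two-dimensional fibers are treated in Section \ref{two}. Examples are collected in Section \ref{ex}.

\section{Preliminaries and Notation}\label{prel}

{\bf Notation and Assumptions.}
\begin{itemize}
\item A \emph{fibration} is a surjective holomorphic map with connected fibers between compact connected manifolds.
\item For a projective manifold $B$, the function field is $\BC(B)$ and the irregularity is $q(B)$. If $B$ is the base of the algebraic reduction of $X$, then $q(B)=0$ exactly when $X$ has no nonconstant map to an abelian variety.
\item The \emph{rank} of a finite group is the least $r$ such that each subgroup has $r$ generators.
\item If one of our statements failed, it would fail along a sequence of finite groups. So we always work with a \emph{countable} family $\GG$ of finite groups $G$. ``Bounded'' means bounded independently of $G\in\GG$, and ``$c$-step Jordan'' applies to $\GG$ in the obvious way. We may split $\GG$ into finitely many subfamilies.
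\item To \emph{shrink} means to replace every $G\in\GG$ by a subgroup of bounded index.
\item Let $p:P\to B$ be a fibration with $B$ projective, and let a finite $G\subset\Bim(P)$ preserve $p^*\BC(B)$. Then $H$ is the image of $G$ in $\Bir(B)$, and $G_0$ is the kernel. A \emph{$G$-model} is a fibration $p':P'\to B'$ between modifications of $P$ and $B$, with $B'$ projective, on which $G$ acts holomorphically. It is obtained by equivariant resolution of the graph of the action.
\end{itemize}

By Minkowski's theorem, $\GL_n(\BQ)$ is bounded. We also use the following results.

\begin{Theorem}\label{known}\
\begin{enumerate}
\item \cite{PS16,Bi} A finite group of birational maps of a rationally connected variety has an abelian subgroup whose index is bounded in terms of the dimension.
\item \cite{PS14,Gu,Bi} Let $V$ be a projective manifold. Then $\Bir(V)$ is two-step Jordan, it is Jordan if $q(V)=0$, and its finite subgroups have bounded rank.
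\item (\cite{PS14}; see also \cite[Section 3]{LMZ}.) A non-uniruled variety $Y$ has a projective model with a faithful action of an abelian variety $A$ such that every finite subgroup of $\Bir(Y)$ meets $A$ in a subgroup of bounded index.
\end{enumerate}
\end{Theorem}

\begin{Lemma}\label{group}
Let each $G\in\GG$ have a normal subgroup $K$ of bounded order. If the groups $G/K$ have bounded rank and form a $c$-step Jordan family, then the same holds for $\GG$.
\end{Lemma}

\begin{proof}
The ranks are bounded by some $r$. Shrink so that $K$ is central and $G/K$ has class at most $c$. The commutator $[x_0,\dots,x_c]\in K$ is then multiplicative in each variable. The elements $x_0$ for which it is always trivial form a subgroup of class at most $c$ and of index at most $|K|^{r^c}$.
\end{proof}

\begin{Lemma}\label{alb}
Let $B$ and $B_1$ be projective manifolds.
\begin{enumerate}
\item Let $\BC(B_1)$ be a finite extension of $\BC(B)$, and let $q(B)=0$. Then the finite subgroups of $\Bir(B_1)$ that preserve $\BC(B)$ have bounded image in $\Aut(\Alb B_1)$.
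\item Let $B\to C$ be a fibration over a curve, with very general fiber $B_t$. Let the groups $G\in\GG$ act birationally on $B$ over $C$. If their images in $\Aut(\Alb B)$ are bounded, so are their images in $\Aut(\Alb B_t)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Passing to the Galois closure, we may assume that the extension is Galois, with group $Q$. Our groups normalize $Q$. After shrinking, they commute with $Q$ and act on $\Alb B_1$ by translations. These translations are fixed by the linear action of $Q$. The fixed subgroup is finite because $q(B)=0$.

(2) Shrink so that $G$ acts trivially on $\Alb B$ and by translations on $\Alb B_t$. Put $L=H_1(B_t,\BZ)/\text{torsion}$. The translations are monodromy invariant elements of $L\otimes\BQ/\BZ$. The group of such elements contains $L^{\rm inv}\otimes\BQ/\BZ$ with finite index. By Deligne's theorems \cite[4.1.1, 4.2.6]{De}, the monodromy is semisimple and every invariant class in $H^1(B_t,\BQ)$ comes from $B$. Hence $L^{\rm inv}\to H_1(B,\BQ)$ is injective. So only finitely many invariant translations act trivially on $\Alb B$.
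\end{proof}

\section{Fixed divisors and loops around divisors}\label{div}

The first lemma is a relative form of the principle that a small holomorphic Euler characteristic forces small orbits of $\ell$-groups; compare \cite{Ha,KZ}.

\begin{Lemma}\label{lef}
Let $\ell$ be a prime, and let a finite $\ell$-group $S$ act faithfully on a projective manifold $W$ of dimension $n$. Let $W\to Y$ be an equivariant fibration with rationally connected general fiber. Suppose that a central element $\gamma\ne1$ of $S$ acts trivially on $Y$.

Then there are a subgroup $S_1\ni\gamma$ of index at most $\ell^{\lfloor n/(\ell-1)\rfloor}$ and an $S_1$-invariant prime divisor fixed pointwise by $\gamma$, on a manifold obtained from $W$ by blowing up $S_1$-invariant components of the fixed locus of $\gamma$.
\end{Lemma}

\begin{proof}
For a general fiber $V$, the holomorphic Lefschetz formula \cite{AS} gives
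\[
1=\sum_Z t(Z),\qquad t(Z)=\int_{Z\cap V}\frac{\td(Z\cap V)}{\prod_j(1-\lambda_je^{-x_j})}.
\]
Here $Z$ runs over the components of $W^\gamma$ that dominate $Y$, the $x_j$ are the Chern roots of the normal bundle, and the $\lambda_j\ne1$ are the corresponding eigenvalues on the conormal bundle. The number $t(Z)$ does not depend on the general fiber, so it is constant on $S$-orbits. Expand
\[
\frac1{1-\lambda e^{-x}}=\sum_{k\ge0}\frac{\lambda^k(e^{-x}-1)^k}{(1-\lambda)^{k+1}}.
\]
By Riemann--Roch, $t(Z)$ is a sum of algebraic integers, each divided by at most $n$ factors $1-\lambda_j$. The $\ell$-adic valuation of each factor is at most $1/(\ell-1)$. Since the total is $1$, some $Z$ has an orbit of size $\ell^k$ with $k\le n/(\ell-1)$. Let $S_1$ be its stabilizer.

Let $\zeta$ be a root of unity of the same order $o$ as $\gamma$. Write the normal eigenvalues along $Z$ as $\zeta^{a_j}$ with $0<a_j<o$, and let $a=\min a_j$. Blow up $Z$. The lines in the $\zeta^a$-eigenbundle form an $S_1$-invariant component of the new fixed locus. Its exponents are $a$, taken once, and the numbers $a_j-a$ with $a_j>a$. Their sum is smaller than before unless $Z$ was a divisor. Repeating this, we reach a divisor.
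\end{proof}

Let $W^\circ$ be Zariski open and dense in a compact manifold $W$, and let $D\subset W\setminus W^\circ$ be a prime divisor. Choose a dense Zariski open $D^\circ\subset D$ along which $W\setminus W^\circ$ is smooth. The boundary $L\subset W^\circ$ of a tubular neighborhood of $D^\circ$ is a \emph{link} of $D$. It is a circle bundle over $D^\circ$, and the class $\mu$ of the fiber, the \emph{meridian}, is central in $\pi_1(L)$.

\begin{Lemma}\label{lift}
For a fibration $p:P\to B$ with $B$ projective there is an integer $\kappa\ge1$ with the following property. Let a dense Zariski open $\Omega\subset P$ be a topological fiber bundle over a Zariski open $B_\Omega\subset B$. Let $W^\circ\to B_\Omega$ be a connected finite \'etale cover, and let $L$ be a link of a prime divisor $D$ in the boundary of a smooth projective compactification $W$ of $W^\circ$. Then for every $y\in\pi_1(L)$ the images of $\mu^\kappa$ and $y^\kappa$ in $\pi_1(W^\circ)$ have commuting lifts to $\pi_1(\Omega\times_{B_\Omega}W^\circ)$.
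\end{Lemma}

\begin{proof}
By Hironaka's flattening theorem \cite{Hi}, there is a modification $B^\flat\to B$ over which the strict transform $P^\flat$ of $P$ is flat. The fibers of $P^\flat\to B^\flat$ form a compact family of cycles. So the number of their components, counted with multiplicities, is at most some $\kappa_0$. We show that $\kappa=\kappa_0!$ works.

We may make $\Omega$, $B_\Omega$ and $D^\circ$ smaller, since the fundamental group of the new link surjects onto that of the old one. We may also assume that $W$ maps holomorphically to $B^\flat$. Let $\widetilde P$ be the normalization of $P^\flat\times_{B^\flat}W$. It contains $\Omega\times_{B_\Omega}W^\circ$ as a dense Zariski open subset.

Choose a prime divisor $\Theta\subset\widetilde P$ dominating $D$. Let $k$ be its multiplicity in the pullback of $D$, and let $d$ be the number of components of a general fiber of $\Theta\to D$. Over a general point of $D$, the pullback of $D$ pushes forward to the cycle of a fiber of $P^\flat$. Normalization is finite, so $kd\le\kappa_0$.

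Take a link $L_\Theta$ of $\Theta$ in the smooth locus of $\widetilde P$, lying over a punctured tubular neighborhood of $D^\circ$. The map $\pi_1(L_\Theta)\to\pi_1(L)$ sends the meridian to $\mu^k$, and its image has index at most $kd$. Thus $y^\kappa$ lies in the image, and $\mu^\kappa$ is the image of a central element.
\end{proof}

\section{Fibrations over projective manifolds}\label{fib}

We fix a fibration $p:P\to B$ with $B$ projective and a dense Zariski open subset $P^\circ\subset P$. Over a Zariski open subset of $B$, the map $P^\circ\to B$ is a topological fiber bundle. Let $M$ be its fiber over a very general point, put
\[
\Lambda=H_1(M,\BZ)/\text{torsion},
\]
and let $\Gamma\subset\GL(\Lambda)$ be the monodromy group. It is finitely generated.

Let a finite $G\subset\Bim(P)$ preserve $p^*\BC(B)$. Choose dense Zariski open sets $\Omega\subset P^\circ$ and $B_G\subset B$ on which $G$ and $H$, respectively, act holomorphically and freely, and such that $\Omega/G\to B_G/H$ is a topological fiber bundle. By Artin's theorem on good neighborhoods \cite{Ar} we may take $B_G/H$ aspherical. Let $M_G=M\cap\Omega$.

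We call $G$ \emph{admissible} if the kernel of $\pi_1(M_G)\to\Lambda$ is normal in $\pi_1(\Omega/G)$. This holds if $G$ acts holomorphically on $P^\circ$ over a dense Zariski open subset of $B$. It also holds if $P^\circ=P$, because $H_1$ is a bimeromorphic invariant of compact manifolds.

For admissible $G$, let $E$ be the quotient of $\pi_1(\Omega/G)$ by this kernel. It contains $\Lambda$ as a normal subgroup, and there are homomorphisms
\[
\varphi:E\to G,\qquad \psi:E\to\pi_1(B_G/H),\qquad \rho:E\to\GL(\Lambda),
\]
the first two being surjective. Put $E_0=\ker\varphi$ and $\Pi=\ker\psi$. Then $\rho(E_0)=\Gamma$ and $\Pi/\Lambda=G_0$.

The group $\Pi\cap\ker\rho$ contains $\Lambda$ as a central subgroup of finite index. So its torsion elements form a finite subgroup $\widetilde K$, normal in $E$, and the quotient
\[
\Lambda'=(\Pi\cap\ker\rho)/\widetilde K
\]
is a lattice in $\Lambda\otimes\BQ$ containing $\Lambda$. We put $K(G)=\varphi(\widetilde K)$. This normal subgroup of $G$ consists of the elements of $G_0$ that act trivially on $\Lambda$ and have a lift of finite order to the $\Lambda$-cover of $M_G$.

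\begin{Proposition}\label{key}
For a countable family of admissible groups, the groups $G/K(G)$ have bounded rank and form a two-step Jordan family. They form a Jordan family if
\begin{equation}\label{star}
\text{the images of the groups $G$ in $\Aut(\Alb B)$ are bounded.}\tag{$*$}
\end{equation}
\end{Proposition}

\begin{proof}
We use induction on $\dim B$. If $B$ is a point, then $G/K(G)$ has the abelian subgroup $\Lambda'/\Lambda$, whose index is bounded by Minkowski's theorem.

Suppose that a nonconstant $f\in\BC(B)$ has $G$-orbits of bounded size. Shrink so that $f$ is invariant. Modify $B$ and $P$ so that $f$ is holomorphic, take its Stein factorization $B\to C$, and shrink so that $G$ acts trivially on $C$. A very general fiber $B_t$ meets every $B_G$. So our groups act faithfully and admissibly on $p^{-1}(B_t)\to B_t$, with the same subgroups $K(G)$. Condition \eqref{star} is inherited, by Lemma \ref{alb}(2), and induction applies. We may therefore assume that
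\begin{equation}\label{nof}
\text{only constants in $\BC(B)$ have bounded orbits.}
\end{equation}

{\bf Step 1. The monodromy covers.} Let $\Delta$ be a characteristic subgroup of finite index in $\Gamma$. Let $W_\Delta$ be a smooth projective model of the corresponding Galois cover of $B$, and let $Y_\Delta$ be the base of its maximal rationally connected fibration. We claim that \emph{$Y_\Delta$ is birational to an abelian variety, and is a point under \eqref{star}.}

The subgroup $E_0\cap\rho^{-1}(\Delta)$ is normal in $E$. Hence $\BC(W_\Delta)$ is Galois over $\BC(B)^H$, with a group $\widetilde H$ that surjects onto $H$. If a function on $W_\Delta$ has bounded $\widetilde H$-orbits, then the coefficients of its minimal polynomial over $\BC(B)$ have bounded $H$-orbits. By \eqref{nof} the function is constant.

The variety $Y_\Delta$ is not uniruled \cite{GHS}, so Theorem \ref{known}(3) provides an abelian variety $A$ acting on a model of it. The $A$-invariant functions have bounded $\widetilde H$-orbits and are therefore constant. By Rosenlicht's theorem, $A$ has a dense orbit. From now on $Y_\Delta$ denotes the abelian variety $\Alb W_\Delta$.

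Assume \eqref{star}. For $\Delta=\Gamma$, all functions on $Y_\Delta=\Alb B$ have bounded orbits, so $q(B)=0$. By Lemma \ref{alb}(1), all functions on any $Y_\Delta$ then have bounded $\widetilde H$-orbits. This proves the claim.

{\bf Step 2. The group $\Gamma$ is virtually solvable.} In this step all bounds depend only on $\dim B$. The group $\Gamma/\Delta$ acts faithfully on $\BC(W_\Delta)$. A subgroup $T$ of bounded index acts on $Y_\Delta$ by translations. The kernel $N$ of this action acts faithfully on a general rationally connected fiber. By Theorem \ref{known}(1), $N$ has an abelian subgroup of bounded index, and hence a characteristic one $N_1$ (Chermak--Delgado). The centralizer of $N/N_1$ in $T$ has bounded index and derived length at most $3$.

The finitely generated group $\Gamma$ has finitely many subgroups of any given index. So it has a subgroup of finite index whose third derived subgroup lies in every $\Delta$. Since $\Gamma$ is residually finite, that derived subgroup is trivial.

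{\bf Step 3. Reduction to a central extension.} The finite group $\rho(E)/\Gamma$ has bounded order. Indeed, let $\mathbf H$ be the Zariski closure of $\Gamma$, and let $\mathbf N$ be its normalizer in $\GL(\Lambda\otimes\BQ)$. The image of $\rho(E)$ in $(\mathbf N/\mathbf H)(\BQ)$ is finite, hence bounded by Minkowski's theorem. The group $\mathbf H(\BZ)$ is virtually solvable, hence virtually polycyclic by Mal'cev's theorem. The same holds for $N_{\mathbf H(\BZ)}(\Gamma)/\Gamma$, which is therefore a bounded group. It contains $(\rho(E)\cap\mathbf H)/\Gamma$.

Shrink so that $\rho(E)=\Gamma$. For the rest of the proof, write $E$, $\Pi$ and $G$ for $E/\widetilde K$, $\Pi/\widetilde K$ and $G/K(G)$. Now $\ker\rho$ surjects onto $G$ and centralizes $\Lambda'$. Therefore
\[
G_1=\Lambda'/\Lambda
\]
is central in $G$, and its rank is bounded.

The group $\overline G=G/G_1$ is an extension of $H$ by the finite group $\rho(\Pi)$, whose order is bounded. By Theorem \ref{known}(2) and Lemma \ref{group}, it has bounded rank. Moreover, we may shrink so that $\overline G$ has class at most two, and is abelian under \eqref{star}. In particular, $G$ is nilpotent of bounded rank.

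{\bf Step 4. Choice of a cover.} Fix $G$, take $\kappa$ from Lemma \ref{lift}, and put
\[
e=\kappa|G|,\qquad m=e^2|G|.
\]
Choose $\Delta$ as in Step 1 so that it is torsion free and acts trivially on $\Lambda'/m\Lambda'$. Let $W^\circ\to B_G$ be the corresponding cover, and let $E_\Delta=\rho^{-1}(\Delta)$. Then $E_\Delta$ surjects onto $G$, and $E_\Delta\cap\Pi=\Lambda'$. Consequently $\overline G$ acts freely on $W^\circ$, and
\begin{equation}\label{central}
1\to\Lambda'/m\Lambda'\to E_\Delta/m\Lambda'\to\pi_1(W^\circ/\overline G)\to1
\end{equation}
is a central extension.

Take a smooth projective $\overline G$-equivariant compactification $W$ of $W^\circ$. Replace $G$ by the subgroup acting on $Y_\Delta$ by translations. Although $\Delta$ depends on $G$, the index of this subgroup is bounded in terms of $\dim B$ alone.

Put $R=G$ under \eqref{star}, and $R=[G,G]$ otherwise. In both cases the image of $R$ in $\overline G$ is central and acts trivially on $Y_\Delta$. We will show that every $r\in R$ has a centralizer of bounded index in $G$. Since $R$ has bounded rank, the centralizer of $R$ then has bounded index. This centralizer is abelian in the first case and has class at most two in the second, as required.

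{\bf Step 5. The commutators.} Suppose first that the order of $r$ is a power of a prime $\ell$. Let $\gamma$ be its image in $\overline G$. If $\gamma=1$, then $r$ is central. Otherwise, apply Lemma \ref{lef} to $W\to Y_\Delta$ and the Sylow $\ell$-subgroup of $\overline G$. We get a subgroup $S_1$ and an $S_1$-invariant divisor $D$ fixed pointwise by $\gamma$. The blow-ups do not affect $W^\circ$, and $D$ lies in its boundary.

Take an $S_1$-invariant link $L$ of $D$, on which $S_1$ commutes with the rotations of the circles. The element $\gamma$ is one of these rotations. The path of rotations from the identity to $\gamma$ defines a central element $u\in\pi_1(L/S_1)$ over $\gamma$, and $u^{|G|}$ is a power of the meridian.

Let $s\in G$ have image in $S_1$, and choose $v\in\pi_1(L/S_1)$ over this image. Then $v^{|G|}\in\pi_1(L)$. Lift $u$ and $v$ to $\tilde u,\tilde v\in E_\Delta$ with $\varphi(\tilde u)=r$ and $\varphi(\tilde v)=s$. Since $u$ and $v$ commute,
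\[
z=[\tilde u,\tilde v]\in\Lambda'.
\]
In the central extension \eqref{central}, the commutator of lifts of commuting elements is bilinear and independent of the lifts. By Lemma \ref{lift}, $u^e$ and $v^e$ have commuting lifts. Hence $e^2z\in m\Lambda'$, and so
\[
z\in|G|\Lambda'\subset\Lambda.
\]
This gives $[r,s]=\varphi(z)=1$.

The other Sylow subgroups of the nilpotent group $G$ commute with $r$. So the centralizer of $r$ has index at most $\ell^{\lfloor n/(\ell-1)\rfloor}$, where $n=\dim B$. An arbitrary $r\in R$ is the product of its primary parts. Its centralizer thus has index at most $\prod_{\ell\le n+1}\ell^{\lfloor n/(\ell-1)\rfloor}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Apply Proposition \ref{key} to the algebraic reduction, with $P^\circ=P=X$. It remains to check that each $g\in K(G)$ acts trivially on the Albanese torus of a general fiber. A closed holomorphic $1$-form on the fiber is determined by its periods, so it is $g$-invariant. A lift of $g$ to the $\Lambda$-cover therefore changes a primitive of the form by a constant. For a lift of finite order this constant is zero.
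\end{proof}

\begin{proof}[Proof of Theorem \ref{main} in case {\rm(i)} and for $a(X)\ge\dim X-1$]
In case (i) the given fibration factors through the algebraic reduction. So $F$ is bimeromorphic to a subvariety of a torus. If $a(X)\ge\dim X-1$, then $F$ is a point or an elliptic curve \cite[\S12]{Ue}. In each case the Albanese map of $F$ is generically injective. Hence $K(G)=1$, and Proposition \ref{key} applies.
\end{proof}

\section{Manifolds of algebraic codimension two}\label{two}

In this section $a(X)=\dim X-2$, and $\GG$ is a countable family of finite subgroups of $\Bim(X)$. We call a family \emph{good} if it has bounded rank, is two-step Jordan, and is Jordan when $q(B)=0$.

An irreducible analytic subset is \emph{horizontal} if it dominates the base. We use three classical facts about the algebraic reduction.
\begin{itemize}
\item There are finitely many horizontal prime divisors \cite{FF}.
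\item The Kodaira dimension of $F$ is at most $0$ \cite[\S12]{Ue}.
\item If a line bundle on $X$ has a nonzero section on a very general fiber, then it has a nonzero section on $X$ after twisting by the pullback of an ample bundle. (Its direct image is a nonzero coherent sheaf on $B$.)
\end{itemize}

We may assume that the union of the horizontal prime divisors has simple normal crossings, both on $X$ and on each $G$-model $X'$. Let $D\subset F$ and $D'\subset F'$ be the curves cut out by these unions on the fibers over a very general point. Then $F'\to F$ is a composition of blow-ups, and $D'$ is the union of the preimage of $D$ and the exceptional curves.

\begin{Lemma}\label{sheaf}
The family $\GG$ is good in each of the following cases.
\begin{enumerate}
\item Each $G$ acts semilinearly, with kernel of bounded order, on a nonzero $\BC(B)$-vector space of bounded dimension. This includes the case when $|G_0|$ is bounded.
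\item Each $X'$ contains a $G$-invariant analytic subset $\Sigma$ that meets a general fiber in a nonempty finite set of bounded size.
\item Each $X'$ contains a $G$-invariant divisor $\Sigma$ that meets a general fiber in a nonempty disjoint union of boundedly many smooth rational curves.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) The quotient by the kernel embeds in $\Bir(B\times\BP^r)$ for a fixed $r$. Apply Theorem \ref{known}(2) and Lemma \ref{group}.

(2) Apply (1) to the rational sections of $p'_*(\OO_{X'}/I_\Sigma^2)$. An element of the kernel lies in $G_0$ and fixes a point of a general fiber with trivial differential. Having finite order, it is the identity.

(3) Shrink so that $\Sigma$ may be taken irreducible. The curves then have a common self-intersection $d$, which may depend on $G$. Let $N$ be the normal bundle of $\Sigma$, and let $\omega$ be its relative canonical bundle. The direct image of $\omega^{-1}\oplus(N^2\otimes\omega^d)$ has bounded rank. An element acting trivially on it fixes $\Sigma$ pointwise and acts on $N$ by $\pm1$. So (1) applies.
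\end{proof}

Call a connected component of $D$ or $D'$ \emph{trivial} if it contracts to a smooth point. The nontrivial components of $D'$ are the preimages of those of $D$.

\begin{Lemma}\label{caseA}
If $D$ has a nontrivial component, then $\GG$ is good.
\end{Lemma}

\begin{proof}
Let $\TT$ be the dual graph of the union of the nontrivial components of $D'$, with vertices weighted by genus and self-intersection. Its number of components, their first Betti numbers, and the genera of its irrational vertices do not depend on $G$.

Both the monodromy and $G$ act through isomorphisms of weighted graphs. So an $\Aut(\TT)$-invariant set of vertices or edges sweeps out a $G$-invariant analytic subset of $X'$. Edges correspond to points of $F'$. By Lemma \ref{sheaf}(2), we are done whenever we find a nonempty invariant set of edges of bounded size.

A \emph{twig} at a vertex $C$ is a tree, attached to the rest of $\TT$ by a single edge at $C$, that can be removed by successive blow-downs preserving simple normal crossings.

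{\bf Case A.} \emph{Some vertex has genus at least two.} The curves of genus at least two sweep out a Moishezon divisor. Their Weierstrass points give a subset as in Lemma \ref{sheaf}(2).

{\bf Case B.} \emph{Some component of $\TT$ has only rational vertices.} Consider it together with the components isomorphic to it.

If it is a tree, take its center. This is an edge or a vertex, so Lemma \ref{sheaf}(2) or (3) applies.

If its first Betti number is $\beta\ge2$, delete leaves repeatedly. In the remaining graph, take the edges at the vertices of valency at least three. There are at most $6(\beta-1)$ of them.

Let $\beta=1$, so that the component is a cycle with trees attached. An attached tree consisting of curves exceptional over $F$ is a twig. So boundedly many attached trees are not twigs. If there are any, take their attaching edges.

Otherwise contract all the twigs. We get a cycle with self-intersections $d_1,\dots,d_k$. It is obtained by blowing up nodes from a fixed cycle, namely the one produced from $D$ in the same way. Extend $d_i$ periodically, and define $v_i\in\BZ^2$ by
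\[
v_0=(1,0),\quad v_1=(0,1),\qquad v_{i-1}+d_iv_i+v_{i+1}=0.
\]
There is $A\in\SL_2(\BZ)$ with $Av_i=v_{i+k}$. Blowing up a node inserts the vector $v_i+v_{i+1}$. It changes neither the conjugacy class of $A$ nor the number
\[
\delta=\sum_{i=1}^k(3+d_i).
\]
Let $h$ be the order of the rotation group of the weighted cycle. Then $h$ divides $\delta$, and $A$ is an $h$-th power in $\SL_2(\BZ)$. If $A$ has infinite order, this bounds $h$. If $A$ has finite order $t$, the vectors $v_0,\dots,v_{tk}$ form a closed unimodular loop of winding number $w\ge1$. The twelve-point formula \cite{HM} gives $t\delta=12w$, so $\delta>0$ and $h$ is again bounded. Thus the orbit of an edge of the cycle has bounded size.

{\bf Case C.} \emph{All vertices have genus at most one, and every component has an elliptic vertex.} An edge at an elliptic vertex leads to a twig unless it lies over a node of $D$. So boundedly many such edges do not lead to twigs. If there are any, we are done.

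Otherwise, contracting the rational curves of $D'$ gives a smooth surface $\widehat F$ containing disjoint smooth elliptic curves. The same surface is obtained by contracting the rational curves of $D$. Let $\Sigma\subset X$ be a horizontal prime divisor whose general fibers consist of elliptic curves. Shrink so that $G$ preserves its strict transform $\Sigma'$.

Add to $\Sigma$ a combination $Q$ of horizontal divisors with rational fibers, so that $\Sigma+Q$ cuts out on $F$ the total transform of the corresponding curves of $\widehat F$. Put $\NN=\OO_X(\Sigma+Q)|_\Sigma$. The same construction on $X'$ gives a $G$-linearized line bundle $\NN'$ on $\Sigma'$. Over a dense Zariski open subset of $B$, the pairs $(\Sigma,\NN)$ and $(\Sigma',\NN')$ coincide. The action on $\NN'$ is faithful, because $\NN'$ is generically the normal bundle of $\Sigma'$. The degree $d$ of $\NN$ on the elliptic curves does not depend on $G$.

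If $d\ne0$, apply Lemma \ref{sheaf}(1) to the direct image of the very ample one among the fiberwise bundles $(\NN')^{\pm3}$. The kernel has order at most $3$.

If $d=0$, take the Stein factorization of $\Sigma\to B$. After modifications it gives a fibration $\Sigma\to B_1$ with $B_1$ projective. Apply Proposition \ref{key} to
\[
P=\BP(\NN\oplus\OO)\to B_1,\qquad P^\circ=\NN\setminus\{\text{zero section}\}.
\]
Our groups are admissible. If $q(B)=0$, condition \eqref{star} holds for $B_1$ by Lemma \ref{alb}(1).

Here $M$ is a $\BC^*$-bundle of degree $0$ over an elliptic curve, so $\Lambda=\pi_1(M)\cong\BZ^3$. An element of $K(G)$ induces on the curve a translation with a lift of finite order, that is, the identity. So it is the multiplication by a constant. Its lifts are translations in the logarithmic coordinate, and the one of finite order is trivial. Hence $K(G)=1$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
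By Lemma \ref{caseA} we may assume that all components of $D$ are trivial. Contracting them gives a surface $F^+$, which is also obtained from $F'$ by contracting $D'$. So $G$ acts by isomorphisms between the surfaces $F^+$ over general points of $B$.

Let $G_2\subset G_0$ be the subgroup acting trivially on $H^*(F^+,\BQ)$. It is normal in $G$ and has bounded index in $G_0$. By Lemma \ref{sheaf}(1) we may assume that $G_2\ne1$.

A nontrivial element of $G_2$ has no fixed curves on $F^+$, since these would sweep out a horizontal divisor. By the Lefschetz formula it has exactly $\chi$ fixed points, where $\chi$ is the topological Euler characteristic of $F^+$. In particular $\chi\ge0$.

{\bf Case 1:} $\chi>0$. Let $N=|G_2|$. Let $n_1,\dots,n_r\ge2$ be the orders of the stabilizers of the non-free orbits. Counting fixed points gives
\[
\sum_{i=1}^r\Bigl(1-\frac1{n_i}\Bigr)=\chi\Bigl(1-\frac1N\Bigr),
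\]
so $r\le2\chi$.

We claim that the smallest orbit has bounded size. If not, take a sequence of groups along which all $N/n_i$ tend to infinity, $r$ is constant, and each $n_i$ is constant or tends to infinity. In the limit, the sum of $1/n_i$ over the constant $n_i$ equals $r-\chi$. Hence the sum of $N/n_i$ over the other indices equals $\chi>0$, a contradiction.

The union of the smallest orbits is thus a canonical finite set of bounded size. If some of its points are images of components of $D'$, take the centers of the corresponding trees. Otherwise take the points themselves, which sweep out components of fixed loci on $X'$. Lemma \ref{sheaf}(2) or (3) shows that $\GG$ is good.

{\bf Case 2:} $\chi=0$. Now $G_2$ acts freely. By the classification of surfaces \cite{BHPV}, together with Bogomolov's theorem on class VII \cite{Te}, the surface $F^+$ is ruled, a torus, bielliptic, Hopf, Kodaira, or Inoue with $b_2=0$.

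On a Hopf surface, some power of the anticanonical bundle has a section with a nonempty divisor. The pullback of this bundle to $F$ is the restriction of a line bundle on $X$. We would obtain a horizontal divisor that is not contracted in $F^+$. So $F^+$ is not a Hopf surface.

Next, suppose that $F^+$ is ruled, a torus, or bielliptic. We check that $K(G)$, which acts trivially on $\Alb F^+$, has bounded order.
\begin{itemize}
\item On a ruled surface, an element of $K(G)$ preserves a general rational fiber of the Albanese map, so it has a fixed point. Thus $K(G)\cap G_2=1$.
\item On a torus, $K(G)=1$.
\item On a bielliptic surface, use Theorem \ref{known}(3) and the Nishi--Matsumura theorem: a faithfully acting abelian variety acts on the Albanese variety with finite kernel.
\end{itemize}
Proposition \ref{key} and Lemma \ref{group} show that $\GG$ is good.

Finally, let $F^+$ be a Kodaira or an Inoue surface. It is aspherical, and $\pi=\pi_1(F^+)$ is virtually polycyclic. Let $Z$ be the center of $\pi$. By the standard presentations of these groups (see \cite{PS21}), the kernel $Z_0$ of $Z\to\Lambda$ has rank at most one. The group $\Out(\pi)$ is linear over $\BZ$ \cite{We}, hence bounded. So the kernel $K_1$ of $K(G)\cap G_2\to\Out(\pi)$ has bounded index in $K(G)$.

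The lifts of the elements of $K_1$ to the universal cover that commute with $\pi$ form a group $Z'$ with $Z'/Z=K_1$. This group acts freely on a contractible manifold, so it is torsion free. Therefore it is a lattice in $Z\otimes\BQ$. By the definition of $K(G)$, its image in $\Lambda\otimes\BQ$ lies in $\Lambda$, and hence in the saturation of the image of $Z$. Let $Z_0'$ be the kernel of $Z'\to\Lambda$. It follows that
\[
K_2=Z_0'/Z_0
\]
has bounded index in $K(G)$.

The construction is compatible with isomorphisms of fibers and with parallel transport. So $K_2$ is normal in $G$, and $G$ acts on it through $\Aut(Z_0')\subset\{\pm1\}$. After shrinking, $K_2$ is cyclic and central. By Proposition \ref{key} and Lemma \ref{group}, the groups $G/K_2$ form a good family. This proves the statements with one additional step.
\end{proof}

\section{Examples}\label{ex}

\begin{Example}
Let $T$ be a two-dimensional torus with $a(T)=0$, let $E$ be an elliptic curve, and let $X=T\times E\times\BP^k$ with $k\ge1$. Then $X$ satisfies both (i) and (ii). By Example \ref{exproj}(2), $\Bim(X)$ is not Jordan. So the first assertion of Theorem \ref{main} is sharp, and the hypothesis of the second cannot be dropped.
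\end{Example}

\begin{Example}
Let $X$ be any holomorphic family of complex tori over a projective manifold $V$ with $q(V)=0$, with arbitrary singular fibers. Let $\Bim(X,V)$ be the group of bimeromorphic maps preserving the fibration. By Proposition \ref{key}, $\Bim(X,V)$ is Jordan, whatever the monodromy. By Theorem \ref{main}, the whole group $\Bim(X)$ is Jordan if $b_1(X)\le1$. This covers the Calabi--Eckmann manifolds, the Hopf manifolds $(\BC^n\setminus0)/\lambda^{\BZ}$ for a scalar $\lambda$ with $0<|\lambda|<1$, and every simply connected manifold fibered in tori over a projective variety.
\end{Example}

\end{document}
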